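\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\Lc}{L_{\rm c}}

\title{\bf Topological recursion for hyperbolic string vertices\\ of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recursion of F{\i}rat and Valdes-Meller builds the vertices of hyperbolic closed string field theory from the cubic one, provided the border length obeys $L\le 2\sinh^{-1}1$. We remove this restriction. At genus zero we prove the recursion among systolic subsets for every $L>0$, and also for the polyhedral vertices defined by Strebel differentials. At higher genus we give each surface an integer multiplicity, the signed number of its short multicurves. The resulting chains solve the quantum geometric master equation and obey the recursion for every $L$. They are the only compactly supported solution on the hyperbolic moduli spaces, and they agree with the Costello--Zwiebach vertices in all genera if and only if $\sinh^2(L/2)\le\cosh(L/4)$. As an application, the volume of the classical $n$-string vertex is $(1+L^2/4\pi^2)^{n-3}$ times the Weil--Petersson volume of the moduli space of $n$-punctured spheres.
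\end{abstract}

\tableofcontents

\section{Introduction}

The interactions of covariant closed string field theory (CSFT) are integrals over \emph{string vertices}, chains of Riemann surfaces that solve the geometric master equation~\cite{Z,SZ}
\begin{align}\label{GME}
\partial\V+\tfrac12\{\V,\V\}+\hbar\Delta\V=0\,.
\end{align}
There are infinitely many of them, so the full action is hard to use unless they can be related to one another. Hyperbolic geometry supplies such a relation. Costello and Zwiebach~\cite{CZ} showed that the \emph{systolic subsets}, made of surfaces with geodesic borders of length $L$ and systole at least $L$, solve~\eqref{GME} when
\begin{align}
L\le L_\ast=2\sinh^{-1}1\approx1.763\,.
\end{align}
F{\i}rat and Valdes-Meller~\cite{FV} found that in this range the vertices obey a version of Mirzakhani's recursion~\cite{M1}. Their result has since been used in an approach to the tachyon vacuum~\cite{Kim}.

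The bound on $L$ is a real limitation. The classical theory exists for every $L$, and as $L\to\infty$ it becomes the polyhedral theory of~\cite{SaZ,KKS}. The recursion of~\cite{FV} reaches only $L\le2L_\ast$ at genus zero, and its extension to the other classical vertices is posed there as an open problem. At higher genus the vertices themselves have been constructed only for $L\le L_\ast$, also in the recent chain-level treatment~\cite{Yu}. Both restrictions serve to keep geodesics shorter than $L$ from crossing.

In this paper we let them cross. We count each hyperbolic surface $\Sigma$ with the \emph{multiplicity}
\begin{align}\label{mu}
\mu_L(\Sigma)=\sum_{c}(-1)^{|c|}\,.
\end{align}
The sum runs over all sets $c$ of pairwise disjoint simple closed interior geodesics shorter than $L$, the empty set included. Let $\langle\V_{g,n}(L_i)|$ be the integral of the string measure, with this multiplicity, over surfaces of genus $g$ with borders $L_1,\dots,L_n$. For every $L>0$, $n\ge1$ and $2g-2+n>1$, we obtain
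\begin{align}\label{rec}
L_1\,\langle\V_{g,n}(L_i)|&=\sum_{i=2}^n\ \int\limits_{\ell>0}\widetilde R_{L_1L_i\ell}\;
\langle\V_{0,3}(L_1,L_i,\ell)|\circ\langle\V_{g,n-1}(\ell,\mathbf L\setminus\{L_i\})|\nonumber\\
&\quad+\frac12\int\limits_{\ell_1,\ell_2>0}\widetilde D_{L_1\ell_1\ell_2}\;\langle\V_{0,3}(L_1,\ell_1,\ell_2)|\circ
\Big[\langle\V_{g-1,n+1}(\ell_1,\ell_2,\mathbf L)|\nonumber\\
&\hspace{1.7in}+\sum_{\rm stable}\langle\V_{g_1,n_1}(\ell_1,\mathbf L_1)|\wedge\langle\V_{g_2,n_2}(\ell_2,\mathbf L_2)|\Big]\,.
\end{align}
Here $\mathbf L=\{L_2,\dots,L_n\}$, and the stable sum is over $g_1+g_2=g$ and $\mathbf L_1\sqcup\mathbf L_2=\mathbf L$ with $2g_j-2+n_j>0$. The bras are differential forms in the border lengths, and $\circ$ twist-sews the borders whose lengths are integrated. The kernels are those of~\cite{FV},
\begin{subequations}\label{tw}
\begin{align}
\widetilde R_{L_1L_2\ell}&=R_{L_1L_2\ell}-L_1\theta_\ell\,,\\
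\widetilde D_{L_1\ell_1\ell_2}&=D_{L_1\ell_1\ell_2}-R_{L_1\ell_1\ell_2}\theta_{\ell_1}-R_{L_1\ell_2\ell_1}\theta_{\ell_2}+L_1\theta_{\ell_1}\theta_{\ell_2}\,,
\end{align}
\end{subequations}
where $R,D$ are given in~\eqref{ker}, and $\theta_\ell$ is $1$ for $\ell<L$ and $0$ otherwise. What we prove is an exact identity among integration chains. As in~\cite{FV}, separate terms on the right of~\eqref{rec} may diverge in a background with tachyons, and section~\ref{s42} says how the equation is then to be read.

The recursion is useful because its output consists of string vertices. We prove the following.
\begin{enumerate}
\item \emph{At genus zero, $\mu_L$ is the indicator function of the systolic subset whenever at most one border is shorter than $L$.} The recursion closes on such surfaces. It therefore holds among the ordinary classical vertices for every $L$.
\item \emph{The same is true for metric ribbon graphs}, so the polyhedral vertices obey~\eqref{rec} with piecewise linear kernels.
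\item \emph{At all genera and for every $L$, the multiplicities $\mu_L$ define a compactly supported solution of~\eqref{GME}.} No other compactly supported multiplicities do.
\item \emph{The systolic subsets solve~\eqref{GME} at all genera if and only if $L\le\Lc$}, where
\begin{align}\label{Lc}
\sinh^2\frac{\Lc}2=\cosh\frac{\Lc}4\,,\qquad\Lc\approx1.836\,.
\end{align}
Beyond $\Lc$, negative multiplicities are unavoidable.
\end{enumerate}

The sum~\eqref{mu} and its behavior under the excision of pants are due to Andersen, Borot and Orantin~\cite{ABO}. Both they and~\cite{FV} use it for string vertices in the regime where short geodesics are disjoint, and there it is an indicator function by the binomial theorem. Our contribution is to control it outside that regime. Ishibashi~\cite{I1,I2} has derived recursions for hyperbolic and Strebel amplitudes integrated over the whole moduli space. These correspond to dropping the step functions in~\eqref{tw}, so they do not describe the vertices of covariant CSFT.

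Section~\ref{s2} collects the facts we need. Section~\ref{s3} compares $\mu_L$ with the indicator function and computes systolic volumes. Section~\ref{s4} derives the master equation and the recursion. Polyhedral vertices are treated in section~\ref{s5} and the classical integral equation in section~\ref{s6}. We close with a discussion in section~\ref{s7}. Two derivations are placed in appendices.

\section{Preliminaries}\label{s2}

\subsection{Hyperbolic surfaces}

Surfaces are compact, oriented and hyperbolic, with geodesic borders. A \emph{curve} is a simple closed geodesic in the interior, and $\ell_\gamma$ is the length of $\gamma$. A curve is \emph{short} if $\ell_\gamma<L$. A \emph{multicurve} is a set of pairwise disjoint curves, and it is short if all its members are. The systole $\sys(\Sigma)$ is the minimal length of a curve, or $\infty$ if there is none.\footnote{If no border is shorter than $L$, admitting non-simple geodesics does not change the condition $\sys\ge L$. Such a geodesic contains a shorter non-contractible simple loop.} We write $\Sigma\setminus\gamma$ for the surface cut along $\gamma$.

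We use the following standard facts~\cite{Buser}.
\begin{itemize}
\item[(H1)] Two geodesic arcs never bound a disk. A non-contractible simple loop is homotopic to a unique curve or border, which is strictly shorter than the loop if the loop has corners.
\item[(H2)] Only finitely many curves become shorter than a given bound on a compact subset of Teichm\"uller space. The region $\sys\ge\epsilon$ of the moduli space $\M_{g,n}(L_i)$ is compact.
\item[(H3)] If $\beta$ crosses $\alpha$ exactly $k\ge1$ times, it traverses the collar of $\alpha$ $k$ times, so
\begin{align}\label{collar}
\sinh\frac{\ell_\alpha}2\,\sinh\frac{\ell_\beta}{2k}\ge1\,.
\end{align}
\end{itemize}
The lengths and twists of a pants decomposition are the Fenchel--Nielsen coordinates on Teichm\"uller space. The Weil--Petersson (WP) form $\sum d\ell\wedge d\tau$ fixes orientations and volumes. Integrals over moduli spaces are orbifold integrals, so $V\M_{1,1}(L_1)=\pi^2/12+L_1^2/48$.

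Let $\Sigma$ be connected with $2g-2+n>1$. For $i\ge2$, let $\mathcal P_i$ be the set of pants $P\subset\Sigma$ bounded by the borders $1$, $i$ and a curve of length $\ell$. Let $\mathcal P_1$ be the set of pants bounded by border $1$ and two curves of lengths $\ell_1,\ell_2$. The Mirzakhani--McShane identity~\cite{M1} is
\begin{align}\label{MM}
L_1=\sum_{i=2}^n\sum_{P\in\mathcal P_i}R_{L_1L_i\ell}+\sum_{P\in\mathcal P_1}D_{L_1\ell_1\ell_2}\,.
\end{align}
With $F_x=2\log(1+e^{x/2})$, the kernels are the non-negative functions
\begin{align}\label{ker}
R_{xyz}=\tfrac12\big(F_{x+y-z}+F_{x-y-z}-F_{-x+y-z}-F_{-x-y-z}\big)\,,\qquad D_{xyz}=F_{x-y-z}-F_{-x-y-z}\,.
\end{align}
On a one-bordered torus the identity reads $L_1=\sum_\gamma D_{L_1\ell_\gamma\ell_\gamma}$.

\subsection{String vertices and the string measure}

Grafting a semi-infinite flat cylinder to each border turns a hyperbolic surface into a punctured Riemann surface with local coordinates, defined up to phases. Twist-sewing two punctures then amounts to gluing two borders of equal length isometrically with all possible twists~\cite{CZ}. We can therefore study~\eqref{GME} directly on $\M_{g,n}(L,\dots,L)$.

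String vertices need not be sets: the master equation makes sense for chains with real coefficients~\cite{CZ}. We identify a chain with its integration functional on smooth forms. The operations $\{\cdot,\cdot\}$ and $\Delta$ sew borders of two surfaces and of one surface, respectively. The sewn chain is oriented as the boundary of the region $\ell_\gamma<L$, where $\gamma$ is the seam.

The worldsheet theory supplies the string measure $\langle\Omega_{g,n}|$, a differential form valued in bras on $n$ level-matched states~\cite{Z}. We keep its components of all degrees. Its one property that we need is factorization~\cite{Z,SZ}: for any family of surfaces with local coordinates, the sewing map $\mathsf s$ satisfies
\begin{align}\label{fact}
\int_{\rm twist}\mathsf s^\ast\langle\Omega|=\big(\langle\Omega'|\wedge\langle\Omega''|\big)|\omega^{-1}\rangle\equiv\langle\Omega'|\circ\langle\Omega''|\,.
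\end{align}
The same holds for two punctures of one surface. Here $|\omega^{-1}\rangle$ is the Poisson bivector, which inserts $b_0^-\delta(L_0^-)$. Ordering signs in $\circ$ are fixed by requiring~\eqref{fact} for the WP orientation.

\section{The recursion for systolic subsets beyond the collar bound}\label{s3}

By (H2) the sum~\eqref{mu} is finite. We denote its number of terms by $N_L(\Sigma)$. Both $\mu_L$ and $N_L$ are multiplicative over connected components. Our first aim is the following statement.

\medskip\noindent\emph{Let $\Sigma$ be connected. Suppose that either
\begin{itemize}
\item[(a)] $\Sigma$ has genus zero and at most one border shorter than $L$, or
\item[(b)] $\Sigma$ has no border shorter than $L$, and $L\le\Lc$.
\end{itemize}
Then}
\begin{align}\label{ind}
\mu_L(\Sigma)=\begin{cases}1&\sys(\Sigma)\ge L\,,\\0&\sys(\Sigma)<L\,.\end{cases}
\end{align}
The first line is immediate. For the second we show that a crossing always produces a shorter curve, and use that curve to cancel terms.

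\subsection{Resolving a crossing}\label{s31}

We claim the following \emph{crossing lemma}.

\medskip\noindent\emph{Let $\alpha,\beta$ be crossing curves on a connected surface, with $\ell_\beta\le\ell_\alpha$. Suppose that either
\begin{itemize}
\item[(a$'$)] the genus is zero and at most one border is shorter than $\alpha$, or
\item[(b$'$)] no border is shorter than $\alpha$, and $\ell_\alpha<\Lc$.
\end{itemize}
Then there is a curve $\gamma$ disjoint from $\alpha$ with $\ell_\gamma<\ell_\alpha$.}

\medskip
Consider (a$'$) first. We refine the cut-and-paste argument behind the classical master equation~\cite{SaZ,CZ} so that it tolerates one \emph{exceptional} border shorter than $\alpha$. The curve $\alpha$ separates $\Sigma$ into $\Sigma_1$ and $\Sigma_2$, labeled so that the exceptional border, if present, is on $\Sigma_1$. It cuts $\beta$ into $k\ge1$ arcs on each side.

Take one such arc $b\subset\Sigma_j$ and one of the two arcs $a\subset\alpha$ with the same endpoints. The loop $a\cup b$ is simple and has corners. By (H1) it is non-contractible, and it is homotopic in $\Sigma_j$ to a strictly shorter curve or border of $\Sigma_j$. Call the loop \emph{small} if its length $|a|+|b|$ is at most $\ell_\alpha$. The geodesic of a small loop is strictly shorter than $\alpha$, so it is either a curve $\gamma$ as required or the exceptional border. In particular, a small loop in $\Sigma_2$ finishes the proof.

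If $k\ge2$, some arc $b\subset\Sigma_2$ has $|b|\le\ell_\beta/2$. Together with the shorter choice of $a$, it forms a small loop. If $k=1$, write $\alpha=a\cup a'$ and $\beta=b_1\cup b_2$ with $b_j\subset\Sigma_j$. Then
\begin{align}
|a\cup b_1|+|a'\cup b_2|=|a'\cup b_1|+|a\cup b_2|=\ell_\alpha+\ell_\beta\le2\ell_\alpha\,.
\end{align}
If neither loop in $\Sigma_2$ is small, both loops in $\Sigma_1$ are. These two loops enclose disjoint sets of borders of $\Sigma_1$, so at most one of them is homotopic to the exceptional border. The other gives $\gamma$.

Now consider (b$'$). Setting $u=\cosh(x/4)$, we have for $x>0$
\begin{align}\label{mono}
\frac{\sinh^2(x/2)}{\cosh(x/4)}=4u(u^2-1)=2\sinh\frac x2\,\sinh\frac x4\,.
\end{align}
This function increases from $0$ to $\infty$ and equals $1$ at $x=\Lc$. Hence $\sinh(\ell_\alpha/2)\sinh(\ell_\beta/4)<1/2$, and by~\eqref{collar} the curves cross exactly once, say at the angle $\vartheta$.

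A neighborhood of $\alpha\cup\beta$ is then a one-holed torus. Its boundary represents the commutator of the holonomies $A,B\in SL(2,\mathbb R)$ of $\alpha,\beta$. These have crossing axes, and multiplying the matrices gives
\begin{align}
\mathrm{tr}\,ABA^{-1}B^{-1}=2-4\sinh^2\frac{\ell_\alpha}2\,\sinh^2\frac{\ell_\beta}2\,\sin^2\vartheta<2\,.
\end{align}
The commutator is thus nontrivial, hence hyperbolic. Its trace must be $-2\cosh(\ell_\gamma/2)$, where $\gamma$ is the corresponding geodesic. Using~\eqref{mono} again,
\begin{align}\label{torus}
\cosh\frac{\ell_\gamma}4=\sinh\frac{\ell_\alpha}2\,\sinh\frac{\ell_\beta}2\,\sin\vartheta\ \le\ \sinh^2\frac{\ell_\alpha}2\ <\ \cosh\frac{\ell_\alpha}4\,.
\end{align}
So $\gamma$ is shorter than $\alpha$ and cannot be a border. It is homotopic to a simple loop that misses $\alpha$, so it is a curve disjoint from $\alpha$. This proves the lemma.

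\subsection{The multiplicity as an indicator function}\label{s32}

Call a finite set $S$ of curves on a connected surface \emph{admissible} if it contains every curve strictly shorter than one of its members, and if (a$'$) or (b$'$) holds for each $\alpha\in S$. Under (a) or (b), the set of short curves is admissible. Define
\begin{align}
\mu(S)=\sum_{\text{multicurves }c\,\subseteq\,S}(-1)^{|c|}\,.
\end{align}
We show that $\mu(S)=0$ for every non-empty admissible $S$. The proof is by induction on $|S|$, for all surfaces at once. For $|S|=1$ the sum is $1-1=0$.

Let $|S|\ge2$ and choose a longest curve $\alpha\in S$. Put $S'=S\setminus\{\alpha\}$, and let $S_j$ consist of the members of $S'$ lying in the component $\Sigma_j$ of $\Sigma\setminus\alpha$. Separating the multicurves that contain $\alpha$ from the others gives
\begin{align}\label{del}
\mu(S)=\mu(S')-\prod_j\mu(S_j)\,.
\end{align}
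The set $S'$ is admissible and non-empty, so the first term vanishes by induction.

Each $S_j$ is admissible on $\Sigma_j$. Indeed, a curve of $\Sigma_j$ shorter than a member of $S_j$ belongs to $S'$, and so to $S_j$. The new borders have length $\ell_\alpha$, which is not less than the length of any member of $S_j$, so (a$'$) and (b$'$) are inherited.

At least one $S_j$ is non-empty. To see this, take any $\beta\in S'$. If it is disjoint from $\alpha$, it lies in some $S_j$. If it crosses $\alpha$, the crossing lemma gives a curve disjoint from $\alpha$ and strictly shorter, and this curve lies in some $S_j$. The product in~\eqref{del} therefore vanishes by induction, which completes the proof of~\eqref{ind}.

The bound in (b) is sharp. On the torus with one border of length $L$, choose a curve of length $x$ with $\sinh^2(x/2)=\cosh(L/4)$ and set its twist to zero. It meets a second curve orthogonally, and by the equality in~\eqref{torus} that curve also has length $x$. If $L>\Lc$, then $x<L$. Any two curves on this surface cross, so
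\begin{align}\label{neg}
\mu_L=1-\#\{\text{short curves}\}\le-1\quad\text{on an open subset of }\M_{1,1}(L)\,,\qquad L>\Lc\,.
\end{align}
We will see below that (a) cannot be extended to two short borders either.

\subsection{The recursion and the systolic volumes}\label{s33}

For every $L$ and all border lengths, the multiplicity obeys the twisted identity of~\cite{ABO},
\begin{align}\label{GR}
L_1\,\mu_L(\Sigma)=\sum_{i=2}^n\sum_{P\in\mathcal P_i}\widetilde R_{L_1L_i\ell}\;\mu_L(\Sigma\setminus P)+\sum_{P\in\mathcal P_1}\widetilde D_{L_1\ell_1\ell_2}\;\mu_L(\Sigma\setminus P)\,.
\end{align}
The absolute values of the terms add up to at most $L_1N_L(\Sigma)$. Appendix~\ref{aA} recalls the proof.

Let $\mathcal X_i$ be the moduli space of pairs $(\Sigma,P)$ with $P\in\mathcal P_i$. For $i=1$ we also order the two inner boundaries of $P$. A point of $\mathcal X_i$ consists of the surface $\Sigma'=\Sigma\setminus P$, whose new borders have arbitrary lengths, and a twist along each new border. The sewing map $\mathsf s:\mathcal X_i\to\M_{g,n}(L_i)$ is an orientation-preserving covering~\cite{M1}. Its sheets are labeled by $\mathcal P_i$, with two sheets for each element of $\mathcal P_1$. Multiplying~\eqref{GR} by a top form $\eta$ and integrating gives \emph{the recursion for chains},
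\begin{align}\label{chain}
L_1\int\limits_{\M_{g,n}(L_i)}\mu_L\,\eta=\sum_{i=2}^n\int\limits_{\mathcal X_i}\widetilde R_{L_1L_i\ell}\;\mu_L(\Sigma')\,\mathsf s^\ast\eta+\frac12\int\limits_{\mathcal X_1}\widetilde D_{L_1\ell_1\ell_2}\;\mu_L(\Sigma')\,\mathsf s^\ast\eta\,.
\end{align}
Every term converges absolutely if $\int N_L|\eta|<\infty$. By (H2) this includes all continuous $\eta$ with compact support.

Now take $g=0$ and $L_2,\dots,L_n\ge L$, leaving $L_1$ arbitrary. The surface $\Sigma$ satisfies (a). So does each component of $\Sigma'$, because it has exactly one new border and its other borders are among $L_2,\dots,L_n$. By~\eqref{ind}, \emph{every multiplicity in~\eqref{chain} is then the indicator function of a systolic subset, for any $L>0$.} This remains true under iteration, with the new border playing the role of $L_1$. It is the reason for allowing one exceptional border in (a).

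The simplest choice of $\eta$ is the WP volume form. Equation~\eqref{chain} then becomes the volume recursion of~\cite{FV} for $V\V^L_{g,n}(L_i)\equiv\int\mu_L\,\mathrm{vol}_{WP}$. In appendix~\ref{aB} we find
\begin{align}\label{vol}
V\V^L_{g,n}(L_i)=\int_{\overline{\M}_{g,n}}\exp\Big(2\pi^2\kappa_1+\frac12\sum_iL_i^2\psi_i-\frac12L^2\delta\Big)\,,
\end{align}
where $\kappa_1,\psi_i$ are the usual tautological classes and $\delta$ is the total boundary divisor. Under (a) or (b), this is the true volume of the systolic subset.

At genus zero $\delta=\sum_i\psi_i-\kappa_1$~\cite{ACG}, so the exponent is a multiple of a WP class. With $s=1+L^2/4\pi^2$ we get
\begin{align}\label{vol0}
V\V^L_{0,n}(L_i)=s^{n-3}\;V\M_{0,n}\Big(\sqrt{(L_i^2-L^2)/s}\Big)\,,
\end{align}
where $V\M_{0,n}$ is regarded as a polynomial in its squared arguments. In particular, the classical string vertex has volume
\begin{align}
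V\V^L_{0,n}(L,\dots,L)=\Big(1+\frac{L^2}{4\pi^2}\Big)^{n-3}\,V\M_{0,n}(0)\qquad\text{for all }L>0\,.
\end{align}
For $n=4,5$ this gives $2\pi^2+L^2/2$ and $10\pi^4+5\pi^2L^2+5L^4/8$. These are the polynomials found for small $L$ in~\cite{FV}.

For general borders, $V\V^L_{0,4}=2\pi^2+\frac12\sum_iL_i^2-\frac32L^2$. This is negative when $L_3=L_4=L>2\pi$ and $L_1,L_2$ are small, so~\eqref{ind} fails with two short borders. Some of these surfaces must carry crossing short curves. Gluing pants to their two short borders gives six-bordered spheres, with all borders of length $L$, on which short curves cross. Thus the cancellation in~\eqref{ind} is not a hidden consequence of disjointness.

\section{Hyperbolic string vertices of arbitrary length}\label{s4}

\subsection{The geometric master equation}

We first check that $\mu_L$ has compact support. Choose $0<\epsilon\le L$ with $\sinh(\epsilon/2)\sinh(L/2)\le1$. If $\ell_\gamma<\epsilon$, then $\gamma$ is short, and by~\eqref{collar} no short curve crosses it. Adding or removing $\gamma$ pairs the terms of~\eqref{mu} with opposite signs, so $\mu_L=0$. Hence $\mu_L$ is supported in the compact region $\sys\ge\epsilon$. It is bounded there by (H2).

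Set all border lengths equal to $L$ and define
\begin{align}\label{V}
\V^L=\sum_{g,n}\hbar^g\kappa^{2g-2+n}\,\V^L_{g,n}\,,\qquad\int_{\V^L_{g,n}}\eta=\int_{\M_{g,n}(L,\dots,L)}\mu_L\,\eta\,.
\end{align}
To compute the boundary, let $\zeta$ be a compactly supported form on Teichm\"uller space, of degree one less than the dimension. For a multicurve $c$, let $U_c$ be the region where all its members are short. Then
\begin{align}
\int\mu_L\,d\zeta=\sum_c(-1)^{|c|}\int_{U_c}d\zeta\,,
\end{align}
and only finitely many terms contribute.

The members of $c$ are disjoint, so their lengths belong to one system of Fenchel--Nielsen coordinates. In these coordinates $U_c$ is a product of intervals. It has one face $\{\ell_\gamma=L\}\cap U_{c\setminus\{\gamma\}}$ for each $\gamma\in c$. Apply Stokes' theorem and collect the terms with a given $\gamma$. The sets $c\setminus\{\gamma\}$ run over all multicurves of $\Sigma\setminus\gamma$, so
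\begin{align}\label{stokes}
\int\mu_L\,d\zeta=-\sum_\gamma\ \int_{\ell_\gamma=L}\mu_L(\Sigma\setminus\gamma)\,\zeta\,.
\end{align}
Crossing curves never occur in the same term, so this step needs no bound on $L$.

Divide by the mapping class group. The right side becomes an integral over the moduli space of pairs $(\Sigma,\gamma)$ with $\ell_\gamma=L$. Such a pair is a cut surface, all of whose borders have length $L$, together with a twist. The weight $\mu_L(\Sigma\setminus\gamma)$ is the product of the multiplicities of the pieces. Non-separating curves therefore give $\hbar\Delta\V^L$. Separating curves give $\frac12\{\V^L,\V^L\}$, the factor $\frac12$ arising because the two sides are unordered. We conclude that
\begin{align}
\partial\V^L=-\tfrac12\{\V^L,\V^L\}-\hbar\Delta\V^L\qquad\text{\emph{for every} }L>0\,.
\end{align}
By the general results of~\cite{SZ,CZ}, the chains~\eqref{V} define a Batalin--Vilkovisky master action whose Feynman diagrams cover moduli space with total multiplicity one.

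The multiplicities are forced on us. Here we use the rigidity argument given in~\cite{Yu} for $L\le L_\ast$. Suppose that compactly supported integrable functions $\mu'$ on the spaces $\M_{g,n}(L,\dots,L)$ also solve~\eqref{GME}, with $\mu'=1$ on the pair of pants. Assume inductively that $\mu'=\mu_L$ in lower dimensions. Then $\mu'-\mu_L$ has zero boundary on $\M_{g,n}$, so it is constant almost everywhere. The moduli space is connected and non-compact, so the constant is zero.

It follows that the systolic subsets solve~\eqref{GME} exactly when their indicator functions equal $\mu_L$ almost everywhere. By~\eqref{ind} and~\eqref{neg}, \emph{the Costello--Zwiebach vertices solve the quantum master equation if and only if $L\le\Lc$.} For larger $L$ the chains~\eqref{V} replace them, and the genus zero part is unchanged.

\subsection{The recursion for the elementary interactions}\label{s42}

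Let the border lengths vary. The spaces $\M_{g,n}(L_i)$ are then the fibers of a family over $\mathbb R_+^n$. Pull the string measure back to this family by grafting, and integrate along the fibers:
\begin{align}\label{amp}
\langle\V_{g,n}(L_i)|=\int_{\M_{g,n}(L_i)}\mu_L\,\langle\Omega_{g,n}|\,.
\end{align}
This is finite because $\mu_L$ has compact support. The result is a differential form on $\mathbb R_+^n$. Its degree zero part at $L_i=L$ is the interaction in the action. The coefficient of $dL_i$ contains the extra $b$-ghost insertion for changing $L_i$, which is denoted by a negative length in~\cite{FV}. The base case $\langle\V_{0,3}|$ is built from the three-string vertex of~\cite{F3}.

Take $\eta$ in~\eqref{chain} to be the string measure evaluated on fixed external states. For the components along $dL_i$, first contract it with lifts of $\partial/\partial L_i$; fiber integrals do not depend on the choice of lift. On $\mathcal X_i$ we integrate in three steps.
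\begin{enumerate}
\item The kernels and $\mu_L(\Sigma')$ do not depend on the twists. By~\eqref{fact}, the twist integrals factorize the measure into those of $P$ and $\Sigma'$.
\item At fixed seam lengths, the integral over the moduli of $\Sigma'$ with weight $\mu_L(\Sigma')$ gives the forms~\eqref{amp} for its components.
\item The integrals over the seam lengths remain. Each $d\ell$ comes either from the pants or from $\Sigma'$, which accounts for the two signs of $\ell$ in~\cite{FV}.
\end{enumerate}
The outcome is~\eqref{rec}. On the one-bordered torus, $L_1\mu_L=\sum_\gamma(D_{L_1\ell_\gamma\ell_\gamma}-L_1\theta_{\ell_\gamma})$, and the same steps give
\begin{align}
L_1\,\langle\V_{1,1}(L_1)|=\frac12\int\limits_{\ell>0}\big(D_{L_1\ell\ell}-L_1\theta_\ell\big)\,\langle\V_{0,3}(L_1,\ell,\ell)|\omega^{-1}\rangle\,.
\end{align}
All vertices with $n\ge1$ are thus generated by the cubic one. At higher genus the intermediate vertices can have several short borders, and they must be defined by~\eqref{amp} even for $L_\ast<L\le\Lc$.

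These steps are justified as they stand when $\int N_L|\eta|<\infty$. With tachyons this condition can fail, as was noted in~\cite{FV}, although the left side of~\eqref{rec} is always finite. In that case~\eqref{rec} stands for~\eqref{chain} with $\eta$ replaced by $\chi\eta$, where $\chi$ is any continuous compactly supported function equal to $1$ on the support of $\mu_L$. Each term is then finite, and their sum equals the left side for every such $\chi$. We do not claim that the cutoff can be removed term by term.

\section{The recursion for polyhedral vertices}\label{s5}

The Strebel differential describes a punctured surface by a metric ribbon graph $G$ with faces of perimeters $L_i$. Thicken $G$ to a bordered surface $\Sigma$. The combinatorial length $\ell^G_\gamma$ is the length of the shortest edge path homotopic to $\gamma$. The polyhedral vertices~\cite{SaZ,KKS} consist of the planar graphs with $L_i=L$ and $\ell^G_\gamma\ge L$ for all $\gamma$. The scale $L$ is now immaterial and is usually set to $2\pi$.

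Define $\mu_L(G)$ by~\eqref{mu} with combinatorial lengths. We claim that \emph{case (a) of~\eqref{ind} holds for $\mu_L(G)$.} Straightening a loop need not strictly reduce its combinatorial length, so we perturb the length first.

Choose any hyperbolic metric on $\Sigma$. Represent the arcs dual to the edges of $G$ by geodesic arcs orthogonal to the borders, and weight each by the length of its edge. For a path $p$, define
\begin{align}
|p|_\varepsilon=(\text{total weight of the crossings of $p$ with these arcs})+\varepsilon\cdot(\text{hyperbolic length of }p)\,,
\end{align}
where a crossing at an endpoint of $p$ counts one half. Closed geodesics meet the arcs minimally. Hence the first term equals $\ell^G_\gamma$ on a curve and $L_i$ on a border, and it cannot increase when a loop is straightened.

The function $|\cdot|_\varepsilon$ is therefore additive along paths, and it strictly decreases when a loop with corners is straightened. These are the only properties of length used in case (a$'$) and in the induction of section~\ref{s32}. Only finitely many curves have $\ell^G_\gamma<L$, and for small $\varepsilon$ they are exactly the curves with $|\gamma|_\varepsilon<L$. A border with $L_i\ge L$ still has $\varepsilon$-length at least $L$. The claim follows.

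To turn this into a recursion we use three results of~\cite{comb}.
\begin{itemize}
\item Metric ribbon graphs can be cut along curves, and the lengths of curves in the pieces are preserved.
\item They have Fenchel--Nielsen coordinates, whose range omits only a set of measure zero, and in which the Kontsevich form is $\sum d\ell\wedge d\tau$.
\item They satisfy~\eqref{MM}, with $F_x$ in~\eqref{ker} replaced by $[x]_+=\max(x,0)$.
\end{itemize}
The last replacement gives the kernels
\begin{align}\label{K}
R^{\rm K}_{xyz}=\tfrac12\big([x+y-z]_++[x-y-z]_+-[y-x-z]_+\big)\,,\qquad D^{\rm K}_{xyz}=[x-y-z]_+\,.
\end{align}
With these inputs, appendix~\ref{aA} and the derivation of~\eqref{chain} apply unchanged. For $g=0$ and $L_2,\dots,L_n\ge L$, all multiplicities are again indicator functions. So \emph{the polyhedral vertices obey~\eqref{chain}, with~\eqref{K} substituted into~\eqref{tw}.} The factorization of the string measure on Strebel surfaces is given in~\cite{I2}. It leads to~\eqref{rec} under the same convergence condition as before. All length integrals now have a bounded range.

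The quartic vertex illustrates the mechanism. For $L_i=L$ the kernel is
\begin{align}
\widetilde R^{\rm K}_{LL\ell}=\begin{cases}-\ell/2&0<\ell<L\,,\\ L-\ell/2&L\le\ell\le2L\,,\\0&\ell>2L\,.\end{cases}
\end{align}
A tetrahedron with equal face perimeters has edge lengths $e_1,e_2,e_3$, each occurring twice, with $e_1+e_2+e_3=L$. Three curves are shorter than $2L$, with lengths $2L-2e_j$. They contribute $e_j$ to~\eqref{GR} if $e_j\le L/2$, and $e_j-L$ otherwise. The total is $L$ when all $e_j\le L/2$ and zero otherwise, which reproduces the region of~\cite{SaZ}.

There is also an independent check for all $n$. The argument of appendix~\ref{aB}, applied to Kontsevich volumes, gives~\eqref{vol} without the term $2\pi^2\kappa_1$. At genus zero and $L=2\pi$, the polyhedral volume is therefore $V\M_{0,n}\big(\sqrt{L_i^2-4\pi^2}\big)$ for $L_i\ge2\pi$. Up to normalization, this is the formula that Budd obtained by enumerating irreducible maps~\cite{Budd}.

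\section{Quadratic integral equation for all classical vertices}\label{s6}

The integral equation of~\cite{FV} involves only genus zero vertices with one border of arbitrary length and the others of length $L$. These are covered by case (a). For an even level-matched string field $\Psi$, define
\begin{align}
\langle\Phi(\ell)|=\sum_{n\ge3}\frac{\kappa^{n-2}}{(n-1)!}\,\langle\V_{0,n}(\ell,L,\dots,L)|\,\big(\mathbb I\otimes\Psi^{\otimes(n-1)}\big)\,,
\end{align}
as a form in $\ell$ alone. Its degree zero part at $\ell=L$ is the variation of the classical interactions, so it determines the equation of motion.

Contract~\eqref{rec} at $g=0$ with $\Psi^{\otimes(n-1)}$ and sum over $n$. The $n-1$ terms in the first line are equal. The partitions of $\mathbf L$ in the last line supply the binomial coefficients for a product of two series. Adding the $n=3$ term, we find
\begin{align}\label{int}
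L_1\langle\Phi(L_1)|&=\frac\kappa2\,L_1\,\langle\V_{0,3}(L_1,L,L)|\,(\mathbb I\otimes\Psi\otimes\Psi)\nonumber\\
&\quad+\kappa\int\limits_{\ell>0}\widetilde R_{L_1L\ell}\,\big[\langle\V_{0,3}(L_1,L,\ell)|\,(\mathbb I\otimes\Psi\otimes\mathbb I)\big]\circ\langle\Phi(\ell)|\nonumber\\
&\quad+\frac\kappa2\int\limits_{\ell_1,\ell_2>0}\widetilde D_{L_1\ell_1\ell_2}\,\langle\V_{0,3}(L_1,\ell_1,\ell_2)|\circ\big[\langle\Phi(\ell_1)|\wedge\langle\Phi(\ell_2)|\big]\,.
\end{align}
This holds order by order in $\kappa$, in the sense of section~\ref{s42}. It applies to the classical hyperbolic theory at every $L$ and, with the kernels~\eqref{K}, to the polyhedral theory.

\section{Discussion}\label{s7}

We have obtained two extensions of hyperbolic CSFT and its recursion.
\begin{enumerate}
\item The classical vertices obey topological recursion for every border length, including the polyhedral limit. This answers the question raised in~\cite{FV}.
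\item A quantum hyperbolic theory, obeying the same recursion, exists for every border length. Its multiplicities are uniquely determined, and they are all non-negative exactly when $L\le\Lc$.
\end{enumerate}
Several questions remain.
\begin{enumerate}
\item The individual terms of~\eqref{rec} and~\eqref{int} need a regulator when tachyons propagate. A regulator that preserves the factorized form would be valuable for constructing solutions.
\item We have not constructed a polyhedral theory at higher genus. Compactness of~\eqref{V} relied on the collar lemma, which has no counterpart for ribbon graphs.
\item The derivation of~\eqref{stokes} used little beyond the independence of the lengths of disjoint curves. It may therefore also enlarge the allowed lengths for the open-closed vertices of~\cite{Cho}.
\end{enumerate}

\appendix

\section{The twisted Mirzakhani--McShane identity}\label{aA}

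We recall the argument of~\cite{ABO} for~\eqref{GR}, to make clear that it allows short curves to cross. Let $\Sigma$ be connected with $2g-2+n>1$. For a short multicurve $c$, let $\Sigma_c$ be the component of $\Sigma\setminus c$ that contains border $1$.

If $\Sigma_c$ is a pair of pants, give $(c,P=\Sigma_c)$ the weight $w=L_1$. Otherwise $\Sigma_c$ has Euler characteristic at most $-2$, since it cannot be a one-bordered torus. Then~\eqref{MM} on $\Sigma_c$ distributes $L_1$ into non-negative weights $w(c,P)$ among the pants $P\subset\Sigma_c$ adjacent to border $1$. In both cases $\sum_Pw(c,P)=L_1$, so
\begin{align}
L_1\,\mu_L(\Sigma)=\sum_{(c,P)}(-1)^{|c|}\,w(c,P)\,,\qquad\sum_{(c,P)}w(c,P)=L_1N_L(\Sigma)<\infty\,.
\end{align}
We may therefore sum over $c$ at fixed $P$. Such a $c$ is the union of an arbitrary short multicurve of $\Sigma\setminus P$ and any subset of the short inner boundaries of $P$. The weight depends only on this subset.

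For $P\in\mathcal P_i$ with $i\ge2$, the weight is $R_{L_1L_i\ell}$ if the inner boundary is not in $c$, and $L_1$ if it is. For $P\in\mathcal P_1$, the weight is $D_{L_1\ell_1\ell_2}$, $R_{L_1\ell_1\ell_2}$, $R_{L_1\ell_2\ell_1}$ or $L_1$, according as $c$ contains neither inner boundary, only the first, only the second, or both. The signed sum over these subsets gives the kernels~\eqref{tw}. The remaining sum gives $\mu_L(\Sigma\setminus P)$.

\section{Systolic volumes as intersection numbers}\label{aB}

We prove~\eqref{vol} by showing that both sides solve
\begin{align}\label{flow}
f^L_{g,n}(L_i)=V\M_{g,n}(L_i)-\frac12\int_0^L\ell\,d\ell\,\Big[f^\ell_{g-1,n+2}(\ell,\ell,L_i)+\sum f^\ell_{g_1,n_1}(\ell,\mathbf L_1)\,f^\ell_{g_2,n_2}(\ell,\mathbf L_2)\Big]\,.
\end{align}
The sum is over ordered stable splittings of the genus and of all $n$ borders. By induction on $3g-3+n$, this equation has only one solution.

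For the left side of~\eqref{vol}, note that disjoint curves have distinct lengths outside a set of measure zero. Grouping the non-empty multicurves in~\eqref{mu} by their longest member gives, almost everywhere,
\begin{align}
\mu_L(\Sigma)=1-\sum_{\ell_\alpha<L}\mu_{\ell_\alpha}(\Sigma\setminus\alpha)\,.
\end{align}
Mirzakhani's integration formula~\cite{M1} turns this into~\eqref{flow}. It also shows that $N_L$ is integrable, since multicurves have finitely many topological types. This justifies the termwise integration.

The right side of~\eqref{vol} equals $V\M_{g,n}(L_i)$ at $L=0$~\cite{M2}. Differentiating in $L$ inserts $-L\delta$. We have $\delta=\frac12\sum\xi_\ast1$, summed over the gluing maps $\xi$ of the types appearing in~\eqref{flow}. Under $\xi^\ast$, the class $\kappa_1$ is additive over the components and the $\psi_i$ are unchanged, while $\xi^\ast\delta=\delta-\psi'-\psi''$ for the two branches at the node~\cite{ACG}. The exponent thus pulls back to the same expression with two additional borders of length $L$. This is the derivative of~\eqref{flow}, and the proof is complete. A related link between length statistics and exponentials of divisor classes appears in the treatment of conformal blocks in~\cite{ABO}.

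\begin{thebibliography}{99}
\bibitem{Z} B.~Zwiebach, \emph{Closed string field theory: Quantum action and the B-V master equation}, Nucl. Phys. B390 (1993) 33, hep-th/9206084.
\bibitem{SZ} A.~Sen and B.~Zwiebach, \emph{Background independent algebraic structures in closed string field theory}, Commun. Math. Phys. 177 (1996) 305, hep-th/9408053.
\bibitem{CZ} K.~Costello and B.~Zwiebach, \emph{Hyperbolic string vertices}, arXiv:1909.00033.
\bibitem{FV} A.~H.~F{\i}rat and N.~Valdes-Meller, \emph{Topological recursion for hyperbolic string field theory}, arXiv:2409.02982.
\bibitem{M1} M.~Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. 167 (2007) 179.
\bibitem{Kim} M.~Kim, \emph{Recursive-algebraic solution of the closed string tachyon vacuum equation}, arXiv:2603.29926.
\bibitem{SaZ} M.~Saadi and B.~Zwiebach, \emph{Closed string field theory from polyhedra}, Annals Phys. 192 (1989) 213.
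\bibitem{KKS} T.~Kugo, H.~Kunitomo and K.~Suehiro, \emph{Non-polynomial closed string field theory}, Phys. Lett. B226 (1989) 48.
\bibitem{Yu} H.~Yu, \emph{Hyperbolic string vertices as geometric chains}, arXiv:2611.20615.
\bibitem{ABO} J.~E.~Andersen, G.~Borot and N.~Orantin, \emph{Geometric recursion}, arXiv:1711.04729.
\bibitem{I1} N.~Ishibashi, \emph{The Fokker--Planck formalism for closed bosonic strings}, arXiv:2210.04134.
\bibitem{I2} N.~Ishibashi, \emph{Strebel differentials and string field theory}, arXiv:2402.09641.
\bibitem{Buser} P.~Buser, \emph{Geometry and Spectra of Compact Riemann Surfaces}, Birkh\"auser, 1992.
\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of Algebraic Curves, Volume II}, Springer, 2011.
\bibitem{F3} A.~H.~F{\i}rat, \emph{Hyperbolic three-string vertex}, arXiv:2102.03936.
\bibitem{comb} J.~E.~Andersen, G.~Borot, S.~Charbonnier, A.~Giacchetto, D.~Lewa\'nski and C.~Wheeler, \emph{On the Kontsevich geometry of the combinatorial Teichm\"uller space}, arXiv:2010.11806.
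\bibitem{Budd} T.~Budd, \emph{Irreducible metric maps and Weil--Petersson volumes}, arXiv:2012.11318.
\bibitem{Cho} M.~Cho, \emph{Open-closed hyperbolic string vertices}, arXiv:1912.00030.
\bibitem{M2} M.~Mirzakhani, \emph{Weil--Petersson volumes and intersection theory on the moduli space of curves}, J. Amer. Math. Soc. 20 (2007) 1.
\end{thebibliography}

\end{document}
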